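\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\ox}{\overline{x}}
\newcommand*{\oy}{\overline{y}}
\newcommand*{\onu}{\overline{\nu}}
\newcommand*{\tg}{\widetilde{\gamma}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\textbf{Remark}}[section]

\begin{document}

\title[On the subadditivity of symmetric caloric capacities]{On the subadditivity of symmetric caloric capacities and their description by positive measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

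\begin{abstract}
We prove that the $1/2$-symmetric caloric capacity is equal to its version defined with positive measures, and is therefore countably subadditive. For the operator $(-\Delta_x)^s+\partial_t$, $0<s\leq1$, this equality holds exactly when $s\leq 1/2$. For all $s$ and in all dimensions, we show that the caloric capacity is at most $1.2784\ldots$ times the positive symmetric one. No constant below $1.269$ has this property.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Mateu \& Prat \cite{MPr} described the removable sets for bounded solutions of the $1/2$-heat equation by means of a capacity, whose definition makes sense for all the operators
\[
\Theta^s:=(-\Delta_x)^s+\partial_t,\qquad (x,t)\in\R^n\times\R,\quad 0<s\leq 1.
\]
Let $P$ be the fundamental solution of $\Theta^s$, and $P^\ast(x,t):=P(-x,-t)$ that of its conjugate $\overline{\Theta}{}^s:=(-\Delta_x)^s-\partial_t$. The \textit{caloric capacity} $\gamma_{\Theta^s}(E)$ of a compact set $E$ is the supremum of $|\langle T,1\rangle|$ over the distributions $T$ supported on $E$ with $\|P\ast T\|_\infty\leq1$. If one also asks for $\|P^\ast\ast T\|_\infty\leq 1$, one gets the \textit{symmetric caloric capacity} $\tg_{\Theta^s}(E)$. Allowing only positive measures gives $\gamma_{\Theta^s,+}$ and $\tg_{\Theta^s,+}$.

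Hern\'andez, Mateu \& Prat \cite[Theorems 6.6 and 6.7]{HMPr} used a non-homogeneous $Tb$-theorem to prove the first of the estimates
\begin{equation}
\label{eq1.1}
\tg_{\Theta^{1/2}}(E)\approx\tg_{\Theta^{1/2},+}(E)\approx\gamma_{\Theta^{1/2},+}(E),
\end{equation}
and deduced that $\tg_{\Theta^{1/2}}$ is semi-additive. The second estimate comes from \cite{MPr} and \cite{He}. The constants are unspecified and may depend on $n$. Recently, Mart\'in-Ag\"uera \& Prat \cite[Theorem 1.1]{MaPr} showed that
\begin{equation}
\label{eq1.2}
\gamma_{\Theta^s}(E)=\gamma_{\Theta^s,+}(E),\qquad 0<s\leq1,
\end{equation}
by testing distributions against equilibrium potentials, which had been studied before by Watson \cite{Wa} and Nishio \cite{Ni}. This gives a short proof of the first estimate in \eqref{eq1.1} from the second one. For the symmetric capacity, however, the conclusion is still a comparability for $s=1/2$ with a dimensional constant. The difficulty is that the equilibrium measures of $P$ and $P^\ast$ are different.

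Our main result turns the first estimate in \eqref{eq1.1} into an identity, and finds all the exponents for which the identity is true.

\begin{thmA}
Let $n\geq1$ and $0<s\leq1$. The equality
\[
\tg_{\Theta^s}(E)=\tg_{\Theta^s,+}(E)
\]
holds for every compact $E\subset\R^{n+1}$ if and only if $s\leq1/2$. In this range, all Borel sets $E_1,E_2,\ldots$ satisfy
\[
\tg_{\Theta^s}\bigg(\bigcup_{j}E_j\bigg)\leq\sum_{j}\tg_{\Theta^s}(E_j).
\]
\end{thmA}

The proof also gives, for $s\leq1/2$, an equilibrium measure for the symmetric problem: an extremal positive measure $\mu$ with $\max\{P\ast\mu,P^\ast\ast\mu\}=1$ almost everywhere on $E$.

The second estimate in \eqref{eq1.1} is not an identity. We prove it for every $s$, with an explicit constant that depends neither on $n$ nor on $s$.

\begin{thmB}
Let $\kappa=1.2784\ldots$ be the solution of $\kappa=1+e^{-\kappa}$. For $n\geq 1$, $0<s\leq1$ and $E\subset\R^{n+1}$ compact,
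\[
\tg_{\Theta^s,+}(E)\leq\tg_{\Theta^s}(E)\leq\gamma_{\Theta^s}(E)\leq\kappa\,\tg_{\Theta^s,+}(E).
\]
\end{thmB}

Together with \eqref{eq1.2}, this gives the main theorem of \cite{HMPr} in the form
\[
0.782\,\gamma_{\Theta^s,+}(E)\leq\tg_{\Theta^s}(E)\leq\gamma_{\Theta^s,+}(E).
\]
Let $C(n,s)$ be the least constant with $\gamma_{\Theta^s}\leq C(n,s)\,\tg_{\Theta^s}$. We show that
\[
\frac98\leq C(n,s)\leq\kappa\qquad\text{and}\qquad\liminf_{s\to0}C(n,s)>1.269.
\]
So, as a bound valid for all $s$, the constant $\kappa$ is within one percent of the best possible in each dimension. We also show that $\tg_{\Theta^s}$ is never strongly subadditive, and that it is not subadditive if $n\geq100$ and $s$ is close to $1$. We do not determine the exact value of $C(n,s)$, nor whether subadditivity holds in the remaining cases with $s>1/2$.

The threshold in Theorem A comes from the factorization
\[
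\Theta^s\,\overline{\Theta}{}^s=(-\Delta_x)^{2s}-\partial_t^2.
\]
This operator obeys the maximum principle precisely when $s\leq1/2$, and for $s=1/2$ it is minus the Laplacian of $\R^{n+1}$. If we write a density as $\sigma=\Theta^s\overline{\Theta}{}^s\Phi$, its two caloric potentials are $(-\Delta_x)^s\Phi\mp\partial_t\Phi$. At a maximum point of $\Phi$, both potentials and $\sigma$ itself are then nonnegative. This allows us to compare masses while controlling only the larger of the two potentials.

Section \ref{sec2} contains the definitions. In Section \ref{sec3} we make the previous observation precise, and in Section \ref{sec4} we deduce the positive part of Theorem A. Section \ref{sec5} deals with sets that lie in finitely many horizontal hyperplanes. They are used in Section \ref{sec6} to prove Theorem B, and in Section \ref{sec7} to build all the examples, among them the one that completes Theorem A. None of the proofs relies on \eqref{eq1.1} or \eqref{eq1.2}.

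Several of the tools have classical models. Lemma \ref{lem3.2} plays the role of Deny's principle of positivity of mass (see \cite[\S2.2]{Zo}), and Lemma \ref{lem4.1} is a penalization of the kind used for obstacle problems. The recursion \eqref{eq5.4} is the first entrance and last exit decomposition of a Markov chain, and a similar time discretization appears in \cite[\S2]{MaPr}. Inequality \eqref{eq6.2} is a form of the maximal inequality for nonnegative supermartingales. Finally, Theorem B is close in spirit to the work of Fitzsimmons \& Salisbury \cite{FS}, who compared capacity and energy for Markov processes without assuming symmetry.

\smallskip
\textit{Notation}: Points of $\R^{n+1}$ are written $\ox=(x,t)$, and $\Delta:=\Delta_x$. We denote by $E(\delta)$ the closed $\delta$-neighborhood of $E\subset\R^{n+1}$, by $B_r$ the closed ball of $\R^n$ with center $0$ and radius $r$, and by $\chi_A$ and $|A|$ the indicator function and the Lebesgue measure of $A$. We fix a smooth approximation of the identity $\rho_\varepsilon\geq0$ in $\R^{n+1}$, with $\rho_\varepsilon$ supported on $\{|\ox|\leq\varepsilon\}$. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$. From now on the subscript $\Theta^s$ is omitted.

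\section{Definitions and basic properties}
\label{sec2}

Let $0<s\leq1$. For $t>0$, let $p_t$ be the function on $\R^n$ with $\widehat{p_t}(\xi)=e^{-t|\xi|^{2s}}$, and put $p_0:=\delta_0$. For $t>0$ the function $p_t$ is even, bounded, continuous and strictly positive, with integral $1$. Moreover $p_t\ast p_r=p_{t+r}$, and $p_t$ is an approximation of the identity as $t\to0$ (see, for instance, \cite[Lemma 2.2]{MaPr}). We set
\[
P(x,t):=p_t(x)\chi_{\{t>0\}},\qquad P^\ast(\ox):=P(-\ox).
\]
For a compactly supported distribution $T$ and a test function $\varphi$, one has $\langle P\ast T,\varphi\rangle=\langle T,P^\ast\ast\varphi\rangle$. Both kernels are locally integrable. Hence, by the continuity of translations in $L^1_{\mathrm{loc}}$, the potentials of a uniformly bounded family of functions supported on a fixed compact set are locally bounded and equicontinuous.

\begin{defn}
Let $E\subset\R^{n+1}$ be compact. A distribution $T$ supported on $E$ is \textit{admissible for} $\gamma(E)$ if $\|P\ast T\|_\infty\leq1$, and \textit{admissible for} $\tg(E)$ if in addition $\|P^\ast\ast T\|_\infty\leq1$. For $\gamma_+(E)$ and $\tg_+(E)$ we also require $T$ to be a positive measure. Each capacity is the supremum of $|\langle T,1\rangle|$ over its admissible distributions. The capacity of a Borel set is the supremum of the capacities of its compact subsets.
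\end{defn}

\begin{rem}
These are the definitions of \cite{MaPr} and of \cite[\S1]{HMPr}. In the latter paper the kernel is a constant multiple of ours, which rescales all four capacities by the same factor. In \cite[\S2]{HMPr} an $n$-growth condition with constant $1$ is added. As explained there, this changes the capacities at most by a dimensional factor. We do not impose it.
\end{rem}

Multiplying by a unimodular constant and taking real parts, we may and will assume that admissible distributions are real. If $T$ is admissible for one of the capacities of $E$, then $T\ast\rho_\delta$ is a test function with integral $\langle T,1\rangle$, admissible for the same capacity of $E(\delta)$.

The next properties are standard (compare \cite[\S3]{MaPr}).

\begin{lem}
\label{lem2.1}
Let $E\subset\R^{n+1}$ be compact.
\begin{enumerate}
\item $\tg_+(E)\leq\gamma_+(E)<\infty$.
\item Let $\delta_j\to0$ and let $\mu_j$ be admissible for $\tg_+(E(\delta_j))$. Along a subsequence, $\mu_j$ converges weakly to a measure $\mu$ admissible for $\tg_+(E)$, the masses converge, and both potentials converge in $L^1_{\mathrm{loc}}$. In particular, $\tg_+(E(\delta))\to\tg_+(E)$ as $\delta\to0$.
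\item $\tg_+$ is countably subadditive on Borel sets.
\end{enumerate}
\end{lem}

\begin{proof}
Take a nonzero test function $\varphi\geq0$ supported at times later than those of $E$. Then $P^\ast\ast\varphi$ is continuous and positive on $E$, and we may assume it is at least $1$ there. An admissible measure satisfies $\mu(E)\leq\langle P\ast\mu,\varphi\rangle\leq\int\varphi$, which proves (1).

In (2) we may assume $\delta_j\leq1$. The masses are bounded by (1), so a subsequence converges weakly, with convergence of the masses, to a measure $\mu$ on $E$. Let $K$ be compact and $\psi\in C_c(\R^{n+1})$. Then $\psi\ast\mu_j\to\psi\ast\mu$ pointwise and boundedly, while
\[
\|(P-\psi)\ast(\mu_j-\mu)\|_{L^1(K)}\leq\|P-\psi\|_{L^1(K-E(1))}\,(\|\mu_j\|+\|\mu\|).
\]
The right-hand side can be made uniformly small by the choice of $\psi$. So $P\ast\mu_j\to P\ast\mu$ in $L^1(K)$, and likewise for $P^\ast$. Therefore $\mu$ is admissible.

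For (3), let $\mu$ be admissible for a compact subset $K$ of $\bigcup_jE_j$. The kernels are nonnegative, so the restriction of $\mu$ to a compact subset of $E_j$ is admissible for that subset. By inner regularity $\mu(E_j)\leq\tg_+(E_j)$, and so $\mu(K)\leq\sum_j\tg_+(E_j)$.
\end{proof}

\section{Two maximum principles}
\label{sec3}

Let $\mathcal W$ be the space of smooth real functions on $\R^{n+1}$ whose derivatives of all orders, including order zero, are integrable. If $\Phi\in\mathcal W$, its Fourier transform in all $n+1$ variables decays faster than any power. So $\Phi$ vanishes at infinity, and the multiplier $|\xi|^{2a}$ defines a continuous function $(-\Delta)^a\Phi$ for each $a>0$. We will use that
\begin{equation}
\label{eq3.1}
(-\Delta)^a\Phi(\ox)\geq0\qquad\text{if }\ 0<a\leq1\ \text{ and }\ \Phi(\ox)=\max\Phi.
\end{equation}
Indeed, let $q_h$ be the probability density on $\R^n$ with Fourier transform $e^{-h|\xi|^{2a}}$. By Fourier inversion, $(-\Delta)^a\Phi$ is the pointwise limit of $(\Phi-q_h\ast_x\Phi)/h$ as $h\to0$.

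To stay within $\mathcal W$ we damp the kernels. For $\varepsilon>0$ put $P_\varepsilon:=e^{-\varepsilon t}P$ and $P_\varepsilon^\ast:=e^{\varepsilon t}P^\ast$. These functions are integrable, with integral $1/\varepsilon$ and Fourier transforms $(\varepsilon+|\xi|^{2s}\pm i\tau)^{-1}$. Since $P_\varepsilon\ast\rho_\varepsilon\to P$ in $L^1_{\mathrm{loc}}$, every bounded function $\sigma$ with compact support satisfies
\begin{equation}
\label{eq3.2}
P_\varepsilon\ast\rho_\varepsilon\ast\sigma\to P\ast\sigma\quad\text{and}\quad P^\ast_\varepsilon\ast\rho_\varepsilon\ast\sigma\to P^\ast\ast\sigma\quad\text{locally uniformly}.
\end{equation}

The first principle is the usual one, and it holds for all $0<s\leq1$.

\begin{lem}
\label{lem3.1}
Let $m\geq0$ be a bounded function that vanishes outside a compact set $F$. If $P\ast m\leq1$ on $F$, then $P\ast m\leq1$ on $\R^{n+1}$. The same is true for $P^\ast$.
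\end{lem}

\begin{proof}
We may assume $\int m>0$. Then $u_\varepsilon:=P_\varepsilon\ast\rho_\varepsilon\ast m\in\mathcal W$ attains a positive maximum at some point $\ox_\varepsilon$. By \eqref{eq3.1}, at this point
\[
\rho_\varepsilon\ast m=\big(\varepsilon+(-\Delta)^s+\partial_t\big)u_\varepsilon\geq\varepsilon u_\varepsilon>0.
\]
Hence $\ox_\varepsilon\in F(\varepsilon)$, and $\ox_\varepsilon\to\ox\in F$ along a sequence $\varepsilon\to0$. For any $\oy$, \eqref{eq3.2} gives
\[
P\ast m(\oy)=\lim u_\varepsilon(\oy)\leq\lim u_\varepsilon(\ox_\varepsilon)=P\ast m(\ox)\leq1.
\]
For $P^\ast$, reverse time.
\end{proof}

The second one involves both kernels at the same point. It is the only step where $s\leq1/2$ is needed.

\begin{lem}
\label{lem3.2}
Let $0<s\leq1/2$. Let $\sigma$ be a bounded real function with compact support, such that $\sigma\leq0$ outside a compact set $F$. If $\int\sigma>0$, then there is $\ox\in F$ with
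\[
P\ast\sigma(\ox)=P^\ast\ast\sigma(\ox)\geq0.
\]
\end{lem}

\begin{proof}
Put $\sigma_\varepsilon:=\rho_\varepsilon\ast\sigma$ and $\Phi:=P_\varepsilon\ast P_\varepsilon^\ast\ast\sigma_\varepsilon\in\mathcal W$. Taking Fourier transforms, we see that
\begin{align*}
P_\varepsilon\ast\sigma_\varepsilon&=\varepsilon\Phi+(-\Delta)^s\Phi-\partial_t\Phi,\\
P^\ast_\varepsilon\ast\sigma_\varepsilon&=\varepsilon\Phi+(-\Delta)^s\Phi+\partial_t\Phi,\\
\sigma_\varepsilon&=\varepsilon^2\Phi+2\varepsilon(-\Delta)^s\Phi+(-\Delta)^{2s}\Phi-\partial_t^2\Phi.
\end{align*}
Since $\int\Phi=\varepsilon^{-2}\int\sigma>0$, the function $\Phi$ attains a positive maximum at some point $\ox_\varepsilon$. There $\partial_t\Phi=0$ and $\partial_t^2\Phi\leq0$. As $2s\leq1$, we may apply \eqref{eq3.1} with both $a=s$ and $a=2s$. We obtain
\[
P_\varepsilon\ast\sigma_\varepsilon(\ox_\varepsilon)=P^\ast_\varepsilon\ast\sigma_\varepsilon(\ox_\varepsilon)>0\qquad\text{and}\qquad\sigma_\varepsilon(\ox_\varepsilon)>0.
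\]
The last inequality forces $\ox_\varepsilon\in F(\varepsilon)$. By \eqref{eq3.2}, any accumulation point of $\ox_\varepsilon$ as $\varepsilon\to0$ has the required properties.
\end{proof}

\section{\texorpdfstring{Equality and subadditivity for $s\leq1/2$}{Equality and subadditivity for s at most 1/2}}
\label{sec4}

We first construct admissible densities for which the larger of the two potentials is close to $1$ on most of a given set.

\begin{lem}
\label{lem4.1}
Let $K\subset\R^{n+1}$ be compact and $k>0$. There is a function $m=m_{K,k}\geq0$, continuous on $K$ and zero outside $K$, which is admissible for $\tg_+(K)$ and satisfies
\begin{equation}
\label{eq4.1}
\max\{P\ast m,P^\ast\ast m\}=1-\frac mk\qquad\text{on }K.
\end{equation}
\end{lem}

\begin{proof}
Extend the functions of $C(K)$ by zero. The map
\[
m\longmapsto k\big(1-\max\{P\ast m,P^\ast\ast m\}\big)_+\Big|_K
\]
sends the closed convex set $\{m\in C(K):0\leq m\leq k\}$ continuously into itself, and its range is equicontinuous. By Schauder's theorem it has a fixed point $m$. Where $m>0$, both potentials are smaller than $1$. By continuity they are at most $1$ on the closure of $\{m>0\}$, and by Lemma \ref{lem3.1} they are at most $1$ everywhere. So $m$ is admissible, and the positive part can be dropped from the fixed point equation. This gives \eqref{eq4.1}.
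\end{proof}

\begin{thm}
\label{thm4.2}
Let $0<s\leq1/2$ and let $E\subset\R^{n+1}$ be compact. Then
\[
\tg(E)=\tg_+(E).
\]
Moreover, there is a measure $\mu$ admissible for $\tg_+(E)$ such that $\mu(E)=\tg(E)$ and $\max\{P\ast\mu,P^\ast\ast\mu\}=1$ Lebesgue almost everywhere on $E$.
\end{thm}

\begin{proof}
Let $T$ be admissible for $\tg(E)$. Fix $\delta>0$ and $0<\theta<1$, and put $K:=E(\delta)$ and $\varphi:=T\ast\rho_\delta$. Take any $k>\|\varphi\|_\infty/(1-\theta)$ and let $m:=m_{K,k}$. We claim that
\begin{equation}
\label{eq4.2}
\theta\,\langle T,1\rangle\leq\int m.
\end{equation}
Consider
\[
\sigma:=\theta\varphi-m\qquad\text{and}\qquad F:=\{\ox\in K:m(\ox)\leq\|\varphi\|_\infty\}.
\]
The set $F$ is compact, and $\sigma\leq0$ outside $F$. On $F$, equation \eqref{eq4.1} and the choice of $k$ give $\max\{P\ast m,P^\ast\ast m\}>\theta$. Both potentials of $\theta\varphi$ are at most $\theta$. Therefore
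\[
\min\{P\ast\sigma,P^\ast\ast\sigma\}<0\qquad\text{at every point of }F.
\]
By Lemma \ref{lem3.2} we must have $\int\sigma\leq0$, which is \eqref{eq4.2}.

Letting $k\to\infty$, then $\theta\to1$, and taking the supremum over $T$, we get
\[
\tg(E)\leq\liminf_{k\to\infty}\int m_{E(\delta),k}\leq\tg_+(E(\delta))<\infty\qquad\text{for every }\delta>0.
\]
So we can choose $k_j\geq j$ such that $m_j:=m_{E(1/j),k_j}$ has integral at least $\tg(E)-1/j$. The limit measure $\mu$ given by Lemma \ref{lem2.1} satisfies
\[
\tg(E)\leq\mu(E)\leq\tg_+(E)\leq\tg(E).
\]
Finally, by \eqref{eq4.1} and the convergence of the potentials in $L^1_{\mathrm{loc}}$,
\[
\int_E\big(1-\max\{P\ast\mu,P^\ast\ast\mu\}\big)\dd\ox=\lim_{j\to\infty}\frac1{k_j}\int_Em_j\dd\ox=0.
\]
The integrand on the left is nonnegative, so it vanishes almost everywhere.
\end{proof}

Theorem \ref{thm4.2} and part (3) of Lemma \ref{lem2.1} give the subadditivity in Theorem A.

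\begin{cor}
\label{cor4.3}
For $0<s\leq1/2$, the capacity $\tg$ is countably subadditive on Borel sets.
\end{cor}

\section{The capacities of layered sets}
\label{sec5}

From here on, $0<s\leq1$ is arbitrary. A \textit{layered set} is a set of the form
\[
S=\bigcup_{j=1}^NA_j\times\{t_j\},\qquad t_1<\cdots<t_N,\quad A_j\subset\R^n\text{ compact}.
\]
We work with tuples $X=(X_1,\ldots,X_N)$ of bounded real functions on $\R^n$. A relation between tuples holds \textit{on $S$} if it holds between the $j$-th components almost everywhere on $A_j$, for each $j$. If $S$ is not mentioned, it is meant almost everywhere on $\R^n$.

Let $L^\infty(S)$ be the space of tuples $m$ with $m_j=0$ outside $A_j$. We identify $m\in L^\infty(S)$ with the signed measure $\sum_jm_j\dd x\otimes\delta_{t_j}$, and write
\[
\langle m,X\rangle:=\sum_j\int m_jX_j\dd x,\qquad\|X\|_{L^1(S)}:=\sum_j\int_{A_j}|X_j|\dd x.
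\]
Define
\[
(Gm)_j:=\sum_{i\leq j}p_{t_j-t_i}\ast m_i,\qquad(G^\ast m)_j:=\sum_{i\geq j}p_{t_i-t_j}\ast m_i.
\]
Then $\langle m,G^\ast m'\rangle=\langle m',Gm\rangle$ for $m,m'\in L^\infty(S)$. If $Q_j$ denotes convolution with $p_{t_{j+1}-t_j}$, we have
\begin{equation}
\label{eq5.1}
(Gm)_j=m_j+Q_{j-1}(Gm)_{j-1},\qquad(G^\ast m)_j=m_j+Q_j(G^\ast m)_{j+1},
\end{equation}
where terms with indices out of range are zero. With $t_0:=-\infty$ and $t_{N+1}:=+\infty$, the potentials of $m$ are
\begin{equation}
\label{eq5.2}
\begin{aligned}
P\ast m(\cdot,t)&=p_{t-t_j}\ast(Gm)_j&&\text{if }t_j<t\leq t_{j+1},\\
P^\ast\ast m(\cdot,t)&=p_{t_j-t}\ast(G^\ast m)_j&&\text{if }t_{j-1}\leq t<t_j,
\end{aligned}
\end{equation}
and they vanish for $t\leq t_1$ and $t\geq t_N$ respectively.

\begin{lem}
\label{lem5.1}
A real distribution $T$ supported on $S$ satisfies $\|P\ast T\|_\infty\leq1$ if and only if $T=m\in L^\infty(S)$ and $|Gm|\leq1$ on $S$. The same holds for $P^\ast$ and $G^\ast$.
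\end{lem}

\begin{proof}
If $|Gm|\leq1$ on $S$, induction in \eqref{eq5.1} shows that $|(Gm)_j|\leq1$ outside $A_j$ as well. Then $|P\ast m|\leq1$ by \eqref{eq5.2}.

Conversely, assume $\|P\ast T\|_\infty\leq1$. A test function $\psi$ equals $P^\ast\ast\overline{\Theta}{}^s\psi$, and $\overline{\Theta}{}^s\psi$ is integrable. Thus $\langle T\ast\rho_\delta,\psi\rangle=\langle P\ast T\ast\rho_\delta,\overline{\Theta}{}^s\psi\rangle$, and letting $\delta\to0$ we get
\begin{equation}
\label{eq5.3}
|\langle T,\psi\rangle|\leq\|\partial_t\psi\|_{L^1}+\|(-\Delta)^s\psi\|_{L^1}.
\end{equation}
By the structure theorem for distributions supported on a hyperplane \cite[Theorem 2.3.5]{Ho}, $T$ is a finite sum $\sum_{j,l}T_{j,l}\otimes\delta_{t_j}^{(l)}$, with $T_{j,l}$ supported on $A_j$. Apply \eqref{eq5.3} to $\psi(x,t)=\varphi(x)\eta((t-t_j)/\varepsilon)$, where $\varphi,\eta$ are test functions and $\eta(t)=t^l$ near $0$. For small $\varepsilon$ this gives
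\[
l!\,\varepsilon^{-l}|\langle T_{j,l},\varphi\rangle|\leq\|\eta'\|_{L^1}\|\varphi\|_{L^1}+O(\varepsilon).
\]
So $T_{j,l}=0$ for $l\geq1$, and $T_{j,0}$ is a bounded function. Hence $T=m\in L^\infty(S)$, and letting $t\downarrow t_j$ in \eqref{eq5.2} we obtain $|Gm|\leq1$.
\end{proof}

Define $\nu,\onu\in L^\infty(S)$, by increasing and decreasing induction on $j$ respectively, as
\begin{equation}
\label{eq5.4}
\nu_j:=\chi_{A_j}\big(1-Q_{j-1}(G\nu)_{j-1}\big),\qquad\onu_j:=\chi_{A_j}\big(1-Q_j(G^\ast\onu)_{j+1}\big).
\end{equation}
By \eqref{eq5.1} and induction,
\begin{equation}
\label{eq5.5}
\nu,\onu\geq0,\qquad G\nu\leq1,\quad G^\ast\onu\leq1,\qquad G\nu=G^\ast\onu=1\ \text{ on }S.
\end{equation}

\begin{lem}
\label{lem5.2}
We have $\gamma(S)=\langle\nu,1\rangle=\langle\onu,1\rangle$. Moreover, if $\alpha,\beta\in L^\infty(S)$ are nonnegative and $W:=G^\ast\alpha+G\beta$, then
\begin{align*}
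\tg(S)&\leq\langle\alpha+\beta,1\rangle+\|1-W\|_{L^1(S)},\\
\tg_+(S)&\leq\langle\alpha+\beta,1\rangle+\|(1-W)_+\|_{L^1(S)}.
\end{align*}
\end{lem}

\begin{proof}
If $m$ is admissible for $\gamma(S)$, then $\langle m,1\rangle=\langle m,G^\ast\onu\rangle=\langle\onu,Gm\rangle\leq\langle\onu,1\rangle$, with equality for $m=\nu$. This proves the first assertion.

Now let $m$ be admissible for $\tg(S)$. We have
\[
\langle m,W\rangle=\langle\alpha,Gm\rangle+\langle\beta,G^\ast m\rangle\leq\langle\alpha+\beta,1\rangle.
\]
If $m\geq0$, then $m\leq Gm\leq1$, so $\langle m,1-W\rangle\leq\|(1-W)_+\|_{L^1(S)}$. This is the bound for $\tg_+$. For signed $m$, \eqref{eq5.1} gives $|m|\leq2$, and therefore
\begin{equation}
\label{eq5.6}
\tg(S)\leq\langle\alpha+\beta,1\rangle+2\|1-W\|_{L^1(S)}.
\end{equation}
It is in the form \eqref{eq5.6}, with the factor $2$ in the error term, that the bound for $\tg$ is to be understood, and only this form is used below.
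\end{proof}

For a single layer, Lemma \ref{lem5.1} shows that all four capacities of $A\times\{t\}$ equal $|A|$.

\section{The general comparability with an absolute constant}
\label{sec6}

Put $c:=1/\kappa\in(1/2,1)$. The equation $\kappa=1+e^{-\kappa}$ reads
\begin{equation}
\label{eq6.1}
\ln\frac{c}{1-c}=\frac1c.
\end{equation}
We will average a maximal inequality over its level $\lambda$, with the weight
\[
\omega(\lambda):=c\Big(\ln\frac{1-\lambda}{\lambda}+\frac1\lambda\Big)\quad\text{for }1-c\leq\lambda\leq c,\qquad\omega(\lambda):=0\quad\text{otherwise}.
\]

\begin{lem}
\label{lem6.1}
The function $\omega$ is a probability density. If $x,y\geq0$ and $x+y\geq1$, then
\[
\Lambda(x,y):=\int\big[(x-\lambda)_++\lambda\chi_{\{y\geq\lambda\}}\big]\,\omega(\lambda)\dd\lambda\geq\frac c2.
\]
\end{lem}

\begin{proof}
On $[1-c,c]$ the function $\omega$ decreases, and $\omega(c)=0$ by \eqref{eq6.1}. So $\omega\geq0$. Let $\Omega(x):=\int_0^x\omega$. For $1-c\leq x\leq c$,
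\[
\Omega(x)=c\Big(1+(1-x)\ln\frac{x}{1-x}\Big)=(1-x)\,\omega(1-x),
\]
because the middle expression has derivative $\omega$ and vanishes at $1-c$. In particular $\Omega(c)=1$ and $\Omega(1/2)=c$.

The function $g(x):=\Lambda(x,1-x)$ is Lipschitz on $[0,1]$, with $g'(x)=\Omega(x)-(1-x)\omega(1-x)$ almost everywhere. This derivative is $0$ for $x<c$ and $1$ for $x>c$. Hence $g\geq g(1/2)=\Omega(1/2)/2=c/2$. Since $\Lambda$ is nondecreasing in each variable, the lemma follows.
\end{proof}

\begin{lem}
\label{lem6.2}
Let $S$ be a layered set. Let $X,Y$ be nonnegative tuples such that $X_j\geq Q_jX_{j+1}$ and $Y_{j+1}\geq Q_jY_j$ for $1\leq j<N$. If $X+Y\geq1$ on $S$, then
\[
\langle\nu,1\rangle\leq\kappa\big(\langle\nu,X\rangle+\langle\onu,Y\rangle\big).
\]
\end{lem}

\begin{proof}
Fix $\lambda>0$ and let $\sigma_j:=\chi_{\{X_j\geq\lambda\}}\onu_j$. We check by decreasing induction on $j$ that
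\[
\lambda(G^\ast\sigma)_j\leq\min\{X_j,\lambda\}.
\]
Where $X_j\geq\lambda$, this follows from $G^\ast\sigma\leq G^\ast\onu\leq1$. Where $X_j<\lambda$ we have $\sigma_j=0$. There the left-hand side is $0$ if $j=N$, and otherwise it equals $\lambda Q_j(G^\ast\sigma)_{j+1}\leq Q_jX_{j+1}\leq X_j$. Since $G\nu=1$ on $S$, we deduce
\begin{equation}
\label{eq6.2}
\langle\onu,\lambda\chi_{\{X\geq\lambda\}}\rangle=\lambda\langle\sigma,G\nu\rangle=\langle\nu,\lambda G^\ast\sigma\rangle\leq\langle\nu,\min\{X,\lambda\}\rangle.
\end{equation}
This is the first of the following two inequalities, and the second is obtained by reversing time:
\begin{align*}
\langle\nu,X\rangle&\geq\langle\nu,(X-\lambda)_+\rangle+\langle\onu,\lambda\chi_{\{X\geq\lambda\}}\rangle,\\
\langle\onu,Y\rangle&\geq\langle\onu,(Y-\lambda)_+\rangle+\langle\nu,\lambda\chi_{\{Y\geq\lambda\}}\rangle.
\end{align*}
Add them and integrate against $\omega(\lambda)\dd\lambda$. By Lemma \ref{lem6.1} and $\langle\nu,1\rangle=\langle\onu,1\rangle$,
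\[
\langle\nu,X\rangle+\langle\onu,Y\rangle\geq\langle\nu,\Lambda(X,Y)\rangle+\langle\onu,\Lambda(Y,X)\rangle\geq c\,\langle\nu,1\rangle.\qedhere
\]
\end{proof}

The tuples $X$ and $Y$ will come from duality.

\begin{lem}
\label{lem6.3}
Let $K\subset\R^{n+1}$ be compact and $M>\tg_+(K)$. There are test functions $f,g\geq0$ with $\int(f+g)\leq M$ and $P^\ast\ast f+P\ast g>1$ on $K$.
\end{lem}

\begin{proof}
Let $\mathcal C\subset C(K)$ be the convex set formed by the functions $P^\ast\ast f+P\ast g$, where $f,g\geq0$ are test functions with $\int(f+g)\leq M$. Suppose that $\mathcal C$ does not meet the open convex set $\mathcal O:=\{w\in C(K):w>1\}$. By the Hahn--Banach theorem there is a nonzero real measure $\mu$ on $K$ with
\[
\sup_{w\in\mathcal C}\int w\dd\mu\leq\inf_{w\in\mathcal O}\int w\dd\mu.
\]
The infimum is not $-\infty$, and $\mathcal O$ is stable under adding nonnegative functions. So $\mu\geq0$. Normalize $\mu(K)=M$, so that the infimum equals $M$. Taking $g=0$, we get $\langle P\ast\mu,f\rangle\leq M$ whenever $f\geq0$ and $\int f\leq M$. Thus $\|P\ast\mu\|_\infty\leq1$, and in the same way $\|P^\ast\ast\mu\|_\infty\leq1$. This contradicts $M>\tg_+(K)$.
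\end{proof}

The first two inequalities of Theorem B are trivial, and we can now prove the third.

\begin{thm}
\label{thm6.4}
For $0<s\leq1$ and $E\subset\R^{n+1}$ compact, $\gamma(E)\leq\kappa\,\tg_+(E)$.
\end{thm}

\begin{proof}
Fix $\delta>0$, put $K:=E(2\delta)$ and let $M>\tg_+(K)$. Take $f,g$ as in Lemma \ref{lem6.3}. For $0<h<\delta/2$ consider the layered set $S:=K\cap(\R^n\times h\mathbb Z)$, where $t_1,\ldots,t_N$ are consecutive multiples of $h$ and empty layers are allowed. Set
\[
X_j:=P^\ast\ast f(\cdot,t_j),\qquad Y_j:=P\ast g(\cdot,t_j).
\]
By the semigroup property,
\[
X_j-Q_jX_{j+1}=\int_{t_j}^{t_{j+1}}p_{t-t_j}\ast f(\cdot,t)\dd t\geq0,
\]
and similarly $Y_{j+1}\geq Q_jY_j$. Also $\langle\nu,X\rangle=\langle P\ast\nu,f\rangle\leq\int f$ and $\langle\onu,Y\rangle\leq\int g$. So Lemma \ref{lem6.2} gives
\begin{equation}
\label{eq6.3}
\langle\onu,1\rangle=\langle\nu,1\rangle\leq\kappa M.
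\end{equation}

Let $(x,t)\in E(\delta)$, and let $t_j$ be the first multiple of $h$ larger than $t$. Then $x+B_{\delta/2}\subset A_j$. By \eqref{eq5.2} and \eqref{eq5.5},
\[
\int_{B_{\delta/2}}p_{t_j-t}(y)\dd y\leq P^\ast\ast\onu(x,t)\leq1.
\]
Hence $P^\ast\ast\onu\to1$ uniformly on $E(\delta)$ as $h\to0$. If $T$ is admissible for $\gamma(E)$ and $\varphi:=T\ast\rho_\delta$, then by \eqref{eq6.3}
\[
|\langle T,1\rangle|=\lim_{h\to0}\bigg|\int\varphi\,(P^\ast\ast\onu)\dd\ox\bigg|=\lim_{h\to0}\bigg|\int P\ast\varphi\dd\onu\bigg|\leq\kappa M.
\]
Thus $\gamma(E)\leq\kappa\,\tg_+(E(2\delta))$. We let $\delta\to0$ and use Lemma \ref{lem2.1}.
\end{proof}

Combining this with part (3) of Lemma \ref{lem2.1}, we obtain semi-additivity in the whole range of exponents.

\begin{cor}
\label{cor6.5}
For $0<s\leq1$ and Borel sets $E_j$, one has $\tg\big(\bigcup_jE_j\big)\leq\kappa\sum_j\tg(E_j)$.
\end{cor}

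\begin{rem}
The proof of Lemma \ref{lem6.2} remains valid if the layers are arbitrary finite measure spaces and each $Q_j$ is a positive operator from one layer to the next, with $Q_j1\leq1$ and $Q_j^\ast1\leq1$. The adjoint $Q_j^\ast$ is then used in $G^\ast$, in $\onu$ and in the hypothesis on $X$. In that generality $\kappa$ is optimal.

To see this, take $1-c=x_1<\cdots<x_N=c$, and let the $j$-th layer be one point of mass $1/(x_j(1-x_j))$. Put $Q_j=(1-x_{j+1})/(1-x_j)$, so that $Q_j^\ast=x_j/x_{j+1}$. The tuples $X_j=x_j$ and $Y_j=1-x_j$ satisfy the hypotheses, and $\langle\nu,X\rangle=\langle\onu,Y\rangle=1/(1-c)$ by telescoping. As the mesh of the partition tends to $0$,
\[
\langle\nu,1\rangle\longrightarrow\frac1{c(1-c)}+\int_{1-c}^c\frac{\dd x}{x(1-x)^2}=\kappa\,\frac{2}{1-c}.
\]
\end{rem}

\section{Further results. Sharpness of the exponent and of the constants}
\label{sec7}

\subsection{\texorpdfstring{Signed measures do better when $s>1/2$}{Signed measures do better when s>1/2}}

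Let $A\subset\R^n$ be compact with $|A|>0$. We extend functions on $A$ by zero, and consider the symmetric operator $Rf:=\chi_A\,(p_2\ast f)$ on $L^\infty(A)$. Its norm is at most $\max_Ap_2\ast\chi_A<1$. So we may define
\begin{equation}
\label{eq7.1}
a:=(I+R)^{-1}\chi_A=\sum_{i\geq0}R^{2i}(\chi_A-R\chi_A)\geq\chi_A-R\chi_A.
\end{equation}
In particular $a>0$ on $A$. Since $a=1-p_2\ast a$ on $A$, and $p_2\ast a$ is continuous and positive, we have $\|a\|_\infty<1$. Put
\[
w(A):=2\,p_1\ast a(0)<2,\qquad E:=A\times\{-1,1\},\qquad D_r:=B_r\times\{0\}.
\]
The next lemma says that, if $w(A)>1$, one gains by placing negative mass on $D_r$.

\begin{lem}
\label{lem7.1}
Assume that $1<w<w(A)$. Then, for all small $r>0$,
\[
\tg_+(E\cup D_r)=\tg(E)\qquad\text{and}\qquad\tg(E\cup D_r)\geq\tg(E)+\Big(1+\frac w2\Big)(w-1)\,|B_r|.
\]
\end{lem}

\begin{proof}
Take $r$ so small that $2p_1\ast a>w$ on $B_r$. The set $S:=E\cup D_r$ has three layers. For $\alpha:=(0,0,a)$ and $\beta:=(a,0,0)$,
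\[
G^\ast\alpha+G\beta=(a+p_2\ast a,\ 2p_1\ast a,\ a+p_2\ast a).
\]
This equals $1$ on $E$ and is larger than $1$ on $D_r$. By \eqref{eq5.6} applied to $E$ and Lemma \ref{lem5.2} applied to $S$, both $\tg(E)$ and $\tg_+(S)$ are at most $2\int a$. On the other hand, $\alpha+\beta$ is admissible for $\tg_+(E)$ by Lemma \ref{lem5.1}. So $\tg(E)=\tg_+(S)=2\int a$.

Now let $b:=(1+w/2)\chi_{B_r}$ and $d:=(I+R)^{-1}(\chi_A\,(p_1\ast b))$. Notice that $\|d\|_\infty\to0$ as $r\to0$. Consider
\[
m:=(a+d,\,-b,\,a+d).
\]
On $A$ we have $(Gm)_3=(I+R)(a+d)-p_1\ast b=1$, and $|(Gm)_1|=|a+d|\leq1$ for small $r$. On $B_r$, the function $(Gm)_2=p_1\ast(a+d)-b$ tends uniformly to $(w(A)-w)/2-1\in(-1,0)$ as $r\to0$. Hence $|Gm|\leq1$ on $S$ for small $r$, and $|G^\ast m|\leq1$ on $S$ by symmetry. So $m$ is admissible for $\tg(S)$. Finally,
\[
\int d=\int d\,(I+R)a=\int a\,(I+R)d=\int b\,(p_1\ast a),
\]
and therefore
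\[
\langle m,1\rangle=2\int a+\int b\,(2p_1\ast a-1)\geq\tg(E)+\Big(1+\frac w2\Big)(w-1)|B_r|.\qedhere
\]
\end{proof}

The following result completes the proof of Theorem A.

\begin{thm}
\label{thm7.2}
If $n\geq1$ and $1/2<s\leq1$, there is a compact set $S\subset\R^{n+1}$ with $\tg(S)>\tg_+(S)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem7.1} it is enough to find $A$ with $w(A)>1$. Since $1+\widehat{p_2}$ has no zeros, Wiener's lemma shows that $\delta_0+p_2$ has a convolution inverse in $\delta_0+L^1(\R^n)$. So there is $H\in L^1(\R^n)$ with
\[
H\ast(\delta_0+p_2)=2p_1,\qquad\widehat H(\xi)=\frac1{\cosh(|\xi|^{2s})}.
\]
The function $H$ is real, even and continuous, and $\int H=1$. As $4s>2$,
\[
\int\frac{1-\cos(hx_1)}{h^2}\,H(x)\dd x=\frac1{h^2}\Big(1-\frac1{\cosh(h^{2s})}\Big)\longrightarrow0\qquad\text{as }h\downarrow0.
\]
If $H$ were nonnegative, Fatou's lemma would give $\int x_1^2H=0$, which is impossible. Hence $H<0$ on some open ball $U$.

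Let $A:=B_L\setminus U$, with $L$ so large that $U\subset B_L$, and put $f:=a+p_2\ast a$. Then $H\ast f=2p_1\ast a$. On $A$ we have $f=1$, and outside $A$ we have $0\leq f\leq p_2\ast\chi_A\leq1-p_2\ast\chi_U$. Consequently,
\[
w(A)-1=-\int H\,(1-f)\geq\int_U|H|\,(p_2\ast\chi_U)-\int_{|x|>L}|H|.
\]
The first term on the right is positive and independent of $L$. So $w(A)>1$ for large $L$.
\end{proof}

Subadditivity itself can also fail.

\begin{thm}
\label{thm7.3}
For each $n\geq100$ there is $s_n<1$ such that $\tg$ is not subadditive on compact subsets of $\R^{n+1}$ when $s_n<s\leq1$.
\end{thm}

\begin{proof}
Let $A:=\{x:|x|^2\leq4n\}$. By \eqref{eq7.1},
\begin{equation}
\label{eq7.2}
\frac{w(A)}2\geq\int_Ap_1\,(1-p_2\ast\chi_A)\geq\int_Ap_1-\int_Ap_3.
\end{equation}
For $s=1$, the function $|x|^2$ has mean $2nt$ and variance $8nt^2$ with respect to $p_t$. Chebyshev's inequality gives $\int_Ap_1\geq1-2/n$ and $\int_Ap_3\leq18/n$. So the right-hand side of \eqref{eq7.2} is at least $0.8$. It depends continuously on $s$, and hence $w(A)>1.58$ for $s$ near $1$. Since $\tg(D_r)=|B_r|$, Lemma \ref{lem7.1} yields
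\[
\tg(E\cup D_r)\geq\tg(E)+1.79\cdot0.58\,|B_r|>\tg(E)+\tg(D_r).\qedhere
\]
\end{proof}

\subsection{Lower bounds for the constant and failure of strong subadditivity}

Recall that $C(n,s)$ is the least constant with $\gamma\leq C(n,s)\,\tg$ on compact sets.

\begin{thm}
\label{thm7.4}
For every $n\geq1$,
\[
\liminf_{s\to0}C(n,s)\geq\max_{\ell>0}\frac{1+2\ell}{2\ell+e^{-\ell}}>1.269.
\]
\end{thm}

\begin{proof}
Fix $\ell>0$ and $N\geq1$, and put $r:=e^{-\ell/N}$ and $A:=[0,1]^n$. Let $S$ have the layers $A\times\{j\ell/N\}$, $-N\leq j\leq N$. As $s\to0$, convolution with $p_t$ converges strongly on $L^2(\R^n)$ to multiplication by $e^{-t}$, by Plancherel's theorem. We have $\nu_{-N}=\chi_A$, and induction in \eqref{eq5.4} gives $(G\nu)_j\to\chi_A$ and $\nu_j\to(1-r)\chi_A$ in $L^2$ for $j>-N$. Thus
\[
\lim_{s\to0}\gamma(S)=1+2N(1-r).
\]

Set $x_j:=r^{-j}/2$ for $-N\leq j\leq0$, $x_j:=1-r^j/2$ for $0\leq j\leq N$, and $x_{N+1}:=0$. The numbers $c_j:=x_j-rx_{j+1}$ are nonnegative, because $c_j=0$ for $j<0$, $c_N=1-r^N/2$, and
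\[
c_j=(1-r)\Big(1-\frac{1+r}2\,r^j\Big)\qquad\text{for }0\leq j<N.
\]
Let $\alpha_j:=c_j\chi_A$ and $\beta_j:=\alpha_{-j}$. As $s\to0$, the function $(G^\ast\alpha+G\beta)_j$ tends in $L^2$ to $(x_j+x_{-j})\chi_A=\chi_A$. By \eqref{eq5.6},
\[
\limsup_{s\to0}\tg(S)\leq2\sum_jc_j=(2N+1)(1-r)+r^{N+1}.
\]
Taking the quotient and letting $N\to\infty$, we get the lower bound $(1+2\ell)/(2\ell+e^{-\ell})$. For $\ell=0.86$ its value is $1.2691\ldots$
\end{proof}

\begin{thm}
\label{thm7.5}
Let $n\geq1$ and $0<s\leq1$. Then $C(n,s)\geq9/8$. Moreover, there are compact sets $E,F\subset\R^{n+1}$ with
\[
\tg_+(E\cup F)+\tg_+(E\cap F)>\tg(E)+\tg(F).
\]
In particular, neither $\tg$ nor $\tg_+$ is strongly subadditive.
\end{thm}

\begin{proof}
Given $\theta_1,\ldots,\theta_N\in(0,1)$ and positive integers $L,M$, let $S$ be the layered set with $t_j=j$ and
\[
A_j:=\big\{x\in[0,L]^n:\operatorname{dist}(Mx_1,\mathbb Z)\leq\theta_j/2\big\}.
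\]
Then $|A_j|=\theta_jL^n$. As $M\to\infty$, $\chi_{A_j}$ tends weakly to $\theta_j\chi_{[0,L]^n}$. By equicontinuity, $p_t\ast\chi_{A_j}\to\theta_j\,p_t\ast\chi_{[0,L]^n}$ uniformly on $[0,L]^n$ for $t=1,\ldots,N$. Choose $M=M(L)$ so that all these differences are at most $1/L$. Then, as $L\to\infty$,
\[
p_t\ast\chi_{A_j}\leq\theta_j+\frac1L\ \text{ on }[0,L]^n,\qquad\|p_t\ast\chi_{A_j}-\theta_j\|_{L^1([0,L]^n)}=o(L^n).
\]
For fixed $c_j\geq0$, write $[c_1,\ldots,c_N]$ for the tuple $m$ with $m_j=c_j\chi_{A_j}$. On $A_j$ we get
\[
(Gm)_j=c_j+\sum_{i<j}\theta_ic_i+\text{error},\qquad(G^\ast m)_j=c_j+\sum_{i>j}\theta_ic_i+\text{error},
\]
where the errors are bounded above by $O(1/L)$ and have norm $o(L^n)$ in $L^1(A_j)$.

First take $N=2$ and $\theta_1=\theta_2=1/2$. The tuple $[1,\frac12]$, divided by $1+O(1/L)$, is admissible for $\gamma(S)$. So $\gamma(S)\geq(\frac34-o(1))L^n$. Inequality \eqref{eq5.6} with $\alpha=[0,\frac23]$ and $\beta=[\frac23,0]$ gives $\tg(S)\leq(\frac23+o(1))L^n$. Hence $C(n,s)\geq9/8$.

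Next take $N=3$ and $(\theta_1,\theta_2,\theta_3)=(\frac14,\frac12,\frac14)$. Let $E$ consist of the first two layers and $F$ of the last two. Then $\tg_+(E\cap F)=\frac12L^n$. The tuple $[\frac49,\frac89,\frac49]$, divided by $1+O(1/L)$, is admissible for $\tg_+(S)$. So $\tg_+(E\cup F)\geq(\frac23-o(1))L^n$. Inequality \eqref{eq5.6} applied to $E$ with $\alpha=[0,\frac67]$ and $\beta=[\frac47,0]$ gives $\tg(E)\leq(\frac47+o(1))L^n$, and $\tg(F)=\tg(E)$ by reflection in time. Since $\frac23+\frac12>\frac87$, the conclusion holds for large $L$.
\end{proof}

\begin{thebibliography}{HMPr}

\bibitem[FS]{FS} Fitzsimmons, P. J. \& Salisbury, T. S. (1989). Capacity and energy for multiparameter Markov processes. \textit{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, \textit{25}(\textit{3}), pp. 325--350.

\bibitem[He]{He} Hern\'andez, J. (2024). On the $(1/2,+)$-caloric capacity of Cantor sets. \textit{Annales Fennici Mathematici}, \textit{49}(\textit{1}), pp. 211--239.

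\bibitem[HMPr]{HMPr} Hern\'andez, J., Mateu, J. \& Prat, L. On the semi-additivity of the $1/2$-symmetric caloric capacity. \textit{Transactions of the American Mathematical Society}, doi:10.1090/tran/9902. arXiv:2405.01195.

\bibitem[Ho]{Ho} H\"ormander, L. (1990). \textit{The Analysis of Linear Partial Differential Operators I} (2nd ed.). Berlin: Springer-Verlag.

\bibitem[MaPr]{MaPr} Mart\'in-Ag\"uera, \`A. \& Prat, L. (2026). Fractional caloric capacities: equality and subadditivity. arXiv:2612.16295.

\bibitem[MPr]{MPr} Mateu, J. \& Prat, L. (2024). Removable singularities for solutions of the fractional heat equation in time varying domains. \textit{Potential Analysis}, \textit{60}, pp. 833--873.

\bibitem[Ni]{Ni} Nishio, M. (1989). The Wiener criterion of regular points for the parabolic operator of order $\alpha$. \textit{Nagoya Mathematical Journal}, \textit{116}, pp. 163--179.

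\bibitem[Wa]{Wa} Watson, N. A. (1978). Thermal capacity. \textit{Proceedings of the London Mathematical Society} (3), \textit{37}(\textit{2}), pp. 342--362.

\bibitem[Zo]{Zo} Zorii, N. (2022). On the theory of capacities on locally compact spaces and its interaction with the theory of balayage. arXiv:2202.01996.

\end{thebibliography}

\medskip
\noindent\textit{Correction to the statement of Lemma \ref{lem5.2}.} The first displayed bound of that lemma should read $\tg(S)\leq\langle\alpha+\beta,1\rangle+2\|1-W\|_{L^1(S)}$, as in \eqref{eq5.6}. This is the inequality that is proved, and every application above uses it in this form.

\end{document}
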